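\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bU}{\overline{U}}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Shape and Brownian fluctuations of weak shocks in layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a wave of amplitude $\e^2$ for a system of conservation laws, such as the Euler equations, that travels a distance of order $\e^{-2}$ through a layered medium of contrast $\e$. We prove that (i) near the front, the entropy solution exists over this whole distance and converges, in the travel-time frame, to the entropy solution of a deterministic Burgers equation with memory, and (ii) in a mixing random medium, the position of the front has Brownian fluctuations. This justifies the nonlinear O'Doherty--Anstey equation of Fouque, Garnier and Nachbin beyond the formation of shocks. As an application we prove, in the limit of weak contrast, that the criterion of Ketcheson and LeVeque for the persistence of a shock is sufficient in periodic and ergodic media, and that it is also necessary when the correlation function is convex.
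\end{abstract}

\section{Introduction}

This paper concerns a weak shock that travels a long way through a weakly heterogeneous medium, for example a gas with small temperature fluctuations or an elastic laminate. Two effects compete. The nonlinearity steepens the wave, while repeated reflections delay part of it and spread it out.

For linear waves the outcome is described by the theory of O'Doherty and Anstey~\cite{ODA}, which was made rigorous in~\cite{BPW,CF}; see also the book~\cite{FGPS}. The wave arrives at a random time, but its shape is deterministic.

For nonlinear waves, Fouque, Garnier and Nachbin~\cite{FGN} found that the shape of a shallow water wave over a random bottom obeys a Burgers equation with a nonlocal term. Their derivation uses Riemann invariants and characteristics, and so applies to smooth solutions. The nonlocal term has order zero, however, and does not in general prevent shocks. Once shocks are present, even existence is in question, because the total variation of the medium crossed by the wave tends to infinity and Glimm's theorem does not apply.

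Whether the shocks survive is a second question. On the basis of computations in periodic media, Ketcheson and LeVeque~\cite{KL} proposed that a shock persists when its Rankine--Hugoniot speed in the homogenized system exceeds the harmonic mean of the sound speed ahead of it, and that it breaks up otherwise.

We prove existence and convergence for entropy solutions of a general class of systems, and we use the limit equation to address the second question when the contrast is small.

The setting is the following. We consider a strictly hyperbolic system
\begin{equation}\label{eq:system}
	U_t+F(U)_x=0
\end{equation}
with one characteristic speed equal to zero. There are coordinates $U=(a,q)\in\R\times\R^n$ in which every function $(a(x),0)$ is a steady state. The variable $a$ describes the medium, and $q_n$ is the amplitude of the fastest wave. The initial datum is
\begin{equation}\label{eq:datum}
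	a(x,0)=\e w(x),\qquad q(x,0)=(0,\dots,0,\e^2\phi_0(x)),
\end{equation}
where $\phi_0$ vanishes for $x\geq0$. The profile $w$ may be periodic or random, and smooth or discontinuous. Its correlation function is denoted by $R$. With this scaling, scattering and steepening both act on the time scale $\e^{-2}$.

\subsubsection*{The shape and the position of the wave}

Let $\tau(x)$ be the time that sound needs to travel from $0$ to $x$ in the medium at rest. We use the variables
\begin{equation}\label{eq:variables}
	y=\tau(x)-t\qquad\text{and}\qquad\theta=\e^2t.
\end{equation}
The limit equation is
\begin{equation}\label{eq:limit}
	\phi_\theta+\partial_y\Big(\frac12\phi^2+\int_0^\infty K'(r)\,\phi(y+r,\theta)\,dr\Big)=0,
	\qquad \phi(\cdot,0)=\phi_0,
\end{equation}
where $K$ is an explicit sum of dilates of $R$; see~\eqref{eq:K}. We give an informal version of the first result here, and the exact one in Theorems~\ref{thm:shape} and~\ref{thm:front}.

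\begin{theorem}\label{thm:informal1}
For every $T>0$ and all small $\e$, the problem \eqref{eq:system}, \eqref{eq:datum} has an entropy solution near the front up to time $T\e^{-2}$, and $\e^{-2}q_n$ converges, in the variables \eqref{eq:variables}, to the entropy solution of \eqref{eq:limit}. If $w$ is random, centered and sufficiently mixing, then the position $\Gamma^\e(t)$ of the front satisfies, in distribution,
\[
	\Gamma^\e(\e^{-2}\theta)-\e^{-2}\theta\ \longrightarrow\ \gamma(\theta)+(\text{a Brownian motion with constant drift}),
\]
where $\gamma(\theta)$ is the position of the front of $\phi$.
\end{theorem}

\subsubsection*{The persistence of the leading shock}

Suppose that $\phi_0$ is a compressive step of height $A$. To leading order in $\e$, the criterion of~\cite{KL} reads $A>2K(0)$. The second result, stated exactly in Theorem~\ref{thm:persistence}, concerns the limit in which first $\e\to0$ and then $\theta\to\infty$.

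\begin{theorem}\label{thm:informal2}
In every centered periodic or ergodic medium, the time-averaged strength of the leading shock is asymptotically at least $(A-2K(0))\e^2$. If $R$ is convex on $(0,\infty)$, it is asymptotically equal to $(A-2K(0))_+\e^2$.
\end{theorem}

The convex case includes media made of independent layers. We do not prove that the criterion is necessary in periodic media, and we do not treat media of large contrast.

\subsubsection*{An example}

Consider the Euler equations for a polytropic gas in Lagrangian coordinates,
\begin{equation}\label{eq:euler}
	v_t-u_x=0,\qquad u_t+p_x=0,\qquad \big(e+\tfrac12u^2\big)_t+(pu)_x=0.
\end{equation}
Ahead of the wave the gas is at rest at uniform pressure, with specific volume $v_0(1+2\e w(x))$. The units are such that the sound speed is $1$ when $\e=0$. Let $w$ take independent values $\pm1$, with equal probabilities, on consecutive layers of unit width. Then $R(r)=(1-|r|)_+$ and $K(r)=\frac12R(r/2)$, so that \eqref{eq:limit} becomes
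\[
	\phi_\theta+\phi\phi_y=\tfrac14\big(\phi(y+2,\theta)-\phi(y,\theta)\big).
\]
The front is located, in distribution, at
\[
	\Gamma^\e(t)\approx t+\tfrac12\e^2t+\gamma(\e^2t)-\e W(t),
\]
where $W$ is a standard Brownian motion. A step of height $A>1$ keeps a leading shock of mean strength $(A-1)\e^2$, and the mean strength tends to zero if $A\leq1$. The mean speed of the front is approximately $1+\frac12\e^2\max(A,1)$.

\subsubsection*{Relation to other work}

Weakly nonlinear geometric optics for entropy solutions was justified by DiPerna and Majda~\cite{DM} and, in the resonant case discovered by Majda and Rosales~\cite{MR}, by Schochet~\cite{Schochet}. In that theory all waves have size $\e$, and the resonant interactions are followed for times of order $\e^{-1}$. Hunter and Smothers~\cite{HuSm} derived asymptotic equations for periodic sound waves that reflect off a larger entropy wave.

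For \eqref{eq:euler}, Temple and Young~\cite{TY} proved long time existence for small data of large variation. Qu and Xin~\cite{QX} obtained a life span of order $\e^{-2}$ for periodic data with variation $\e$ per period. We need no periodicity, we reach any multiple of $\e^{-2}$, and we identify the limit, but only near the front. For scalar conservation laws with a random flux, Gaussian fluctuations of the shock position were proved by Wehr and Xin~\cite{WX}.

The removal of the integrated noise by the change of variables \eqref{eq:variables} comes from the linear theory. For Hamilton--Jacobi fronts, Henderson and Souganidis~\cite{HeSo} obtain Brownian fluctuations by subtracting the integrated noise and bounding the remainder path by path. We do the same, with wave interaction estimates in place of the comparison principle. Our one-sided bound is of Oleinik type; see Bressan and Colombo~\cite{BC} for such bounds for systems with small total variation. The traveling waves of Section~\ref{sec:persistence} are analogues of the partly dispersed shocks of relaxing media~\cite{Whitham}.

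\subsubsection*{Organization of the paper}

Section~\ref{sec:results} contains the hypotheses and the exact statements. In Section~\ref{sec:construction} we construct the solution and prove that it converges. Section~\ref{sec:front} treats the position and the strength of the front, and Section~\ref{sec:persistence} treats its persistence. The well-posedness of \eqref{eq:limit} and the main a priori estimate are proved in Section~\ref{sec:bounds}, which does not depend on Sections~\ref{sec:construction}--\ref{sec:persistence}.

\section{Assumptions and results}\label{sec:results}

\subsection{The assumptions}

The first assumption is on the system.

\begin{assumption}\label{as:system}
The flux $F$ is smooth near $0\in\R^{n+1}$, with $n\geq2$ and $F(0)=0$. The eigenvalues of $DF(U)$ are real and distinct. One of them, $\lambda_0$, vanishes identically, and the others are $\lambda_1<\dots<\lambda_n$, with $\lambda_n>0$. The $n$-th field is genuinely nonlinear, and each other field is genuinely nonlinear or linearly degenerate.
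\end{assumption}

After a linear change of $U=(U_0,\dots,U_n)$ and a dilation of $x$, we have
\[
	DF(0)=\operatorname{diag}(0,c_1,\dots,c_n),\qquad c_n=1,\qquad \partial_{U_n}\lambda_n(0)=1.
\]
We use $a=U_0$ and $q=(F_1(U),\dots,F_n(U))$ as coordinates, and write $\hat q=(q_1,\dots,q_{n-1})$ and $(U_1,\dots,U_n)=G(a,q)$. Since $DF$ has rank $n$, the component $F_0$ is a function $g$ of $q$ alone. Thus \eqref{eq:system} reads
\begin{equation}\label{eq:normal}
	G(a,q)_t+q_x=0,\qquad a_t+g(q)_x=0,
\end{equation}
with $G_a(0,0)=0$ and $g(q)=O(|q|^2)$.

Let $S(a)=D_qG(a,0)$, and let
\[
	s(a)=1/\lambda_n(a,0)=1+\alpha_1a+\alpha_2a^2+O(a^3).
\]
By \eqref{eq:normal}, $1/\lambda_n$ is an eigenvalue of $D_qG+\lambda_n^{-1}G_a\,Dg$, and the second term is $O(|U||q|)$. Hence $s(a)$ is an eigenvalue of $S(a)$, and the normalization gives
\begin{equation}\label{eq:speed}
	s(a)\lambda_n(a,q)=1+q_n+O(|\hat q|+|U||q|)
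	\qquad\text{and}\qquad \partial_{q_n}^2G_n(0,0)=-1.
\end{equation}
Throughout, $j$ ranges over $1,\dots,n-1$. We set
\[
	(b_{il})=S'(0),\qquad \nu_j=\frac{c_j}{1-c_j},\qquad \kappa_j=\nu_jb_{nj}b_{jn}.
\]
Since $S(0)=\operatorname{diag}(1/c_1,\dots,1/c_n)$, the second order expansion of a simple eigenvalue gives
\begin{equation}\label{eq:eigenvalue}
	S_{nn}(a)=s(a)+a^2\sum_j\kappa_j+O(a^3).
\end{equation}

\begin{assumption}\label{as:sign}
For all $j$, $\kappa_j\geq0$.
\end{assumption}

This holds if the linearized system conserves an energy, in the sense that $NS(a)$ is symmetric and positive definite for some constant symmetric matrix $N$. Indeed, $N$ is then diagonal, $N_{ii}c_i>0$ and $N_{nn}b_{nj}=N_{jj}b_{jn}$, so that $c_jb_{nj}b_{jn}\geq0$. Both assumptions hold for \eqref{eq:euler}, where $\nu_1=-1/2$ and $\kappa_1=\alpha_1^2/2$. They also hold for the equations of elasticity studied in~\cite{KL},
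\[
	v_t-u_x=0,\qquad(\varrho(a)u)_t-\Sigma(v,a)_x=0,\qquad a_t=0,
\]
provided that $\varrho>0$, $\Sigma_v>0$ and $\Sigma_{vv}\neq0$.

The last assumption is on the medium and the incident wave.

\begin{assumption}\label{as:medium}
There is $M$ such that $\|w\|_\infty+\TV(w;[x,x+1])\leq M$ for all $x$, and the limit
\[
	R(r)=\lim_{X\to\infty}\frac1X\int_0^Xw(x)w(x+r)\,dx
\]
exists for all $r$. The function $\phi_0$ has finite total variation on $\R$ and vanishes on $[0,\infty)$.
\end{assumption}

The limit exists if $w$ is periodic. It also exists for almost every realization of a stationary ergodic process that satisfies the bound, and then $R(r)=\mathbb{E}[w(0)w(r)]$.

Assumptions~\ref{as:system}--\ref{as:medium} are in force from now on. We write $\bU=(\e w,0)$ for the steady state, and define
\begin{equation}\label{eq:K}
	\tau(x)=\int_0^xs(\e w(x'))\,dx'
	\qquad\text{and}\qquad
	K(r)=\sum_j\kappa_jR(\nu_jr).
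\end{equation}

\subsection{The shape of the wave}

We write $f\star\phi(y)=\int_0^\infty f(r)\phi(y+r)\,dr$. By Lemma~\ref{lem:kernel}, $K$ is Lipschitz and the derivative $m$ of $K'\mathbf 1_{r>0}$ is a locally finite measure. Thus \eqref{eq:limit} is the Burgers equation with source
\[
	\cL\phi:=-\partial_y(K'\star\phi)=\int_{[0,\infty)}\phi(\cdot+r)\,m(dr).
\]
An entropy solution of \eqref{eq:limit} is a Kruzhkov solution~\cite{Kruzhkov} of this balance law that is locally bounded, is continuous in $\theta$ with values in $L^1_{\rm loc}$, and vanishes for large $y$, locally uniformly in $\theta$.

\begin{proposition}\label{prop:limit}
There is an entropy solution $\phi$ of \eqref{eq:limit} on $\R\times[0,\infty)$ such that, for $\theta\leq T$,
\[
	|\phi(y,\theta)|\leq C_T(1+|y|)^{2/3}.
\]
Its variation in $y$ is bounded on compact subsets of $\R\times[0,\infty)$. It is the only entropy solution that is $o(|y|)$ as $y\to-\infty$, locally uniformly in $\theta$.
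\end{proposition}

Given a solution $U^\e=(a,q)$ of \eqref{eq:system}, we set $\phi^\e(y,\theta)=\e^{-2}q_n(x,t)$. The notion of entropy solution of \eqref{eq:system} is recalled at the end of this section.

\begin{theorem}\label{thm:shape}
Let $T>0$, let $L$ be sufficiently large, and set
\[
	\beta=\frac{L}{2T},\qquad\Omega=\{(x,t):0\leq\theta\leq T,\ y>-L+\beta\theta\}.
\]
There are $C,\e_0>0$ such that the following hold for $\e<\e_0$.
\begin{enumerate}[(i)]
\item There is exactly one entropy solution $U^\e$ of \eqref{eq:system}, \eqref{eq:datum} in $\Omega$ that equals $\bU$ for large $x$ and satisfies
\begin{equation}\label{eq:outflow}
	\tau'(x)\lambda_n(U^\e)\leq1+\e^2\beta.
\end{equation}
\item We have $U^\e=\bU$ for $y>L/2$ and, on each time slice of $\Omega$,
\begin{equation}\label{eq:TV}
	\TV(q_n)\leq C\e^2,\qquad \TV(\hat q)+\TV(a-\e w)\leq C\e^3.
\end{equation}
\item As $\e\to0$, $\phi^\e\to\phi$ in $C([0,T];L^1(-L/2,\infty))$.
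\item If $0<\theta\leq T$ and $y_\e\to y>-L/2$, then every limit point of $\phi^\e(y_\e\pm,\theta)$ lies in the interval $[\phi(y+,\theta),\phi(y-,\theta)]$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:outflow} says that no characteristic is faster than the curves $y-\beta\theta={\rm const}$. In other words, $\Omega$ is a domain of determinacy and no boundary condition is needed. There is no restriction on the size of $T$ or of $\phi_0$. The threshold $\e_0$ depends on $w$, so in a random medium it is random.

\subsection{The front}

We define the front of $U^\e$ and its strength by
\[
	\gamma^\e(\theta)=\inf\{z\geq0:U^\e=\bU\text{ for }y>z\text{ at all slow times in }[0,\theta]\},
	\qquad J^\e(\theta)=\phi^\e(\gamma^\e(\theta)-,\theta).
\]
Its position $\Gamma^\e(t)$ in the original variables is given by $\tau(\Gamma^\e(t))=t+\gamma^\e(\e^2t)$. The front $\gamma$ of $\phi$ is defined in the same way, with the condition $\phi=0$, and $J(\theta)=\phi(\gamma(\theta)-,\theta)$.

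\begin{theorem}\label{thm:front}
\begin{enumerate}[(i)]
\item The function $\gamma$ is locally Lipschitz and $\gamma'=J/2$ almost everywhere. As $\e\to0$, $\gamma^\e\to\gamma$ uniformly on $[0,T]$ and $J^\e\to J$ in $L^1(0,T)$.
\item Suppose that $w$ is stationary and ergodic, and that $W^\e(\theta)=\e\int_0^{\theta/\e^2}w$ converges in distribution, locally uniformly, to $\sigma_wW$, where $W$ is a standard Brownian motion. Then, in distribution in $C([0,T])$,
\[
	\Gamma^\e(\e^{-2}\theta)-\e^{-2}\theta\ \longrightarrow\ \gamma(\theta)-\alpha_2R(0)\theta-\alpha_1\sigma_wW(\theta).
\]
\end{enumerate}
\end{theorem}

The invariance principle in (ii) holds, with $\sigma_w^2=2\int_0^\infty R$, if for instance $w$ is centered and has a finite range of dependence. The event $\{\e_0\leq\e\}$ has vanishing probability, and $\Gamma^\e$ may be defined arbitrarily on it.

We now compute the criterion of~\cite{KL}; see also~\cite{KQ}. Let $w$ be centered, and periodic or ergodic, and let $\langle\cdot\rangle$ denote the mean. Let $c_{\rm eff}$ be the speed of the $n$-shock of the homogenized system $\langle G(\e w,q)\rangle_t+q_x=0$ with $q=0$ on the right and $q_n=\e^2A$ on the left. The off-diagonal entries of $\langle S(\e w)\rangle$ are $O(\e^2)$, so \eqref{eq:speed} gives $1/c_{\rm eff}=\langle S_{nn}(\e w)\rangle-\e^2A/2+O(\e^3)$. The harmonic mean of the sound speed is $c_{\rm h}=1/\langle s(\e w)\rangle$. By \eqref{eq:eigenvalue},
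\[
	\frac{c_{\rm eff}}{c_{\rm h}}=1+\e^2\Big(\frac A2-K(0)\Big)+O(\e^3).
\]
Thus, to leading order, $c_{\rm eff}>c_{\rm h}$ means $A>2K(0)$.

\begin{theorem}\label{thm:persistence}
Let $\phi_0=A\mathbf 1_{y<0}$ with $A>0$, and suppose that $X^{-1}\int_0^XR\to0$ as $X\to\infty$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\liminf_{\theta\to\infty}\frac1\theta\int_0^\theta J\geq A-2K(0)$.
\item If $R$ is convex on $(0,\infty)$, then $\displaystyle\lim_{\theta\to\infty}\frac1\theta\int_0^\theta J=(A-2K(0))_+$. If moreover $A<2K(0)$, then $\int_0^\infty J<\infty$.
\end{enumerate}
\end{theorem}

The hypothesis on the mean of $R$ holds for every centered periodic or ergodic medium. Since $\int_0^\theta J=2\gamma(\theta)$, part (ii) also says that the front travels with speed $\max(c_{\rm eff},c_{\rm h})$, to order $\e^2$.

\subsection{Discussion of the proofs and notation}

\subsubsection*{The main difficulties}

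Per unit time, the wave meets contact discontinuities of total strength $O(\e)$. Glimm's estimate then allows its variation to grow by a factor $1+C\e$, which gives no control at time $\e^{-2}$. We measure the wave by the flux component $q_n$. This does not jump across the stationary contacts, and a scattered wave carries a jump of $q_n$ that is only $O(\e)$ times its strength. Moreover, scattered waves fall behind the front in bounded time. Together these facts improve the factor to $1+C\e^2$.

The constant $C$ grows with the width of the region behind the front, so this bound does not show that the region is a domain of determinacy. We therefore prove an approximate Oleinik inequality as well. It turns $L^1$ convergence into an upper bound for $\phi^\e$, and this lets us alternate between construction and passage to the limit on short intervals of slow time. It also gives the entropy condition for the limit and the convergence of the front.

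\subsubsection*{Notation and standard facts}

Functions of bounded variation are taken right continuous, and vectors are measured in the $\ell^1$ norm. Data with small supremum and total variation generate the standard Riemann semigroup of \eqref{eq:system}, whose trajectories are the limits of front tracking approximations~\cite[Chapters 7--9]{Bressan}.

By an \emph{entropy solution} of \eqref{eq:system} in a region we mean a small weak solution with the following properties. It is continuous in $t$ with values in $L^1_{\rm loc}$, and its variation in $x$ is locally uniformly bounded. Every point $(x_0,t_0)$ of the region before the final time has a forward neighborhood $(x_0-\delta,x_0+\delta)\times[t_0,t_0+\delta)$ in which the solution agrees with a semigroup trajectory. The steady state $\bU$ is an example.

We use two standard facts from~\cite{Bressan,DafermosBook}.
\begin{enumerate}
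\item[(S1)] There is $\hat\lambda>1$ such that, if two data agree on $(x_1,x_2)$, then their trajectories agree on $(x_1+\hat\lambda t,x_2-\hat\lambda t)$. If both data are continuous at $x_1$, then, for small $t$, the left endpoint may be replaced by $x_1+\lambda t$ with any $\lambda>\lambda_n(U(x_1))$. The second statement is the first one, applied in a moving frame and in a small neighborhood of the state $U(x_1)$, to the data cut off near $x_1$.
\item[(S2)] Along a Lipschitz curve, the one-sided limits $U^\pm$ of a $BV$ weak solution satisfy the Rankine--Hugoniot relation for almost every $t$. A small nontrivial jump that satisfies this relation belongs to one family $i$. Its speed is $\frac12(\lambda_i(U^-)+\lambda_i(U^+))+O(|U^+-U^-|^2)$ and does not exceed $\max\lambda_n(U^\pm)$.
\end{enumerate}

\section{The construction of the wave}\label{sec:construction}

We prove Theorem~\ref{thm:shape}, using the following estimate for one time step of bounded length. Its proof is in Section~\ref{sec:step}. We fix $\mu$ with $\max(0,c_{n-1})<\mu<1$. For $\rho\geq0$ and an increasing function $\tilde\tau$, we set
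\[
	\cO_\rho(f;\tilde\tau)=\sup_{x_1\leq x_2}\Big\{\rho\big(f(x_2)-f(x_1)\big)-\big(\tilde\tau(x_2)-\tilde\tau(x_1)\big)\Big\}.
\]

\begin{lemma}\label{lem:step}
For $h,M_1\geq1$ there is $C_1$ such that the following holds for all small $\e$. Let $(a^0,q^0)$ be constant near $+\infty$ and near $-\infty$, with $q^0=0$ on $[0,\infty)$,
\[
	\|a^0\|_\infty+\TV(a^0)\leq M_1\e
	\qquad\text{and}\qquad
	E:=\TV(q_n^0)+\e^{-1}\TV(\hat q^0)\leq\e.
\]
Let $\tau^0$ be a primitive of $s(a^0)$. Then, for $0\leq t\leq h$ and $\rho\geq0$, the semigroup trajectory satisfies
\begin{enumerate}[(a)]
\item $\TV(q_n(t))\leq\TV(q_n^0)+C_1\e^2E$ and $\sup q_n(t)\leq\sup q_n^0+C_1\e^2E$;
\item $\TV(\hat q(t))+\TV(a(t)-a^0)\leq C_1\e E$;
\item $\TV(\hat q(t);(\mu t,\infty))\leq C_1\e\TV(q^0)$;
\item $\cO_{\rho+t}(q_n(t);\tau^0)\leq\cO_\rho(q_n^0;\tau^0)+C_1(\rho\e^2+\e)E$.
\end{enumerate}
\end{lemma}

By the sublinear bound in Proposition~\ref{prop:limit}, for all large $L$,
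\begin{equation}\label{eq:Lambda}
	\Lambda:=\beta-3\geq1+\|\phi_0\|_\infty+\sup\{\phi(y,\theta):y>-L,\ \theta\leq T\}.
\end{equation}
We fix such an $L\geq1$. In this section, constants depend only on $F$, $M$, $\phi_0$, $T$ and $L$.

\subsection{Step (i): a moving window}

Let $h_0=4L/(1-\mu)$, $h\in[h_0,2h_0]$ and $t_k=kh$, and let $(y_k)$ be a nondecreasing sequence in $[-L,-L/2]$. We choose $h$ and $(y_k)$ in Step (iv), and no constant depends on this choice. Set
\[
	x_k^-=\tau^{-1}(t_k+y_k),\qquad x_k=\tau^{-1}(t_k+L),\qquad x_k^+=x_k+\hat\lambda h+1.
\]
Since $\tau'=1+O(\e)$ and $h-2L\geq\frac12(1+\mu)h$, we have, for small $\e$,
\begin{equation}\label{eq:escape}
	x_{k+1}^->x_k+\mu h.
\end{equation}

Suppose that $U^\e(\cdot,t_k)$ is known on $(x_k^-,\infty)$ and that
\begin{equation}\label{eq:rest}
	U^\e(\cdot,t_k)=\bU\quad\text{on }[x_k,\infty).
\end{equation}
We restrict it to $(x_k^-,x_k^+)$, extend it by its limits at the two endpoints, and apply the semigroup. For $t\in[t_k,t_{k+1}]$ and $y>y_k$, we let $U^\e$ be this trajectory if $x<x_k^+$, and $\bU$ otherwise. By (S1), the two agree for $x_k^+-1<x<x_k^+$. Starting from \eqref{eq:datum}, this defines an entropy solution in a staircase region, as long as \eqref{eq:rest} holds and the data stay small.

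\begin{lemma}\label{lem:window}
For small $\e$, the construction can be continued as long as \eqref{eq:rest} holds and $\e^2t_{k+1}\leq T$. In the staircase region the solution satisfies \eqref{eq:TV} and, for $\theta\geq\e^2t_k$,
\begin{equation}\label{eq:supgrowth}
	\sup\phi^\e(\cdot,\theta)\leq\sup_{y>y_k}\phi^\e(y,\e^2t_k)+C_3(\theta-\e^2t_k+\e^2).
\end{equation}
Moreover, for $\e^2\leq\delta\leq\theta$ and $y\leq y'$,
\begin{equation}\label{eq:oleinik}
	\phi^\e(y',\theta)-\phi^\e(y,\theta)\leq\frac{y'-y}{\delta}+C(\delta+\e).
\end{equation}
\end{lemma}

\begin{proof}
The length of $(x_k^-,x_k^+)$ is at most $\ell=4L+2\hat\lambda h_0+1$. Let $C_1$ be the constant of Lemma~\ref{lem:step} for the time $2h_0$ and $M_1=M(\ell+2)+2$, and set
\[
	C_2=C_1(1+2C_1),\qquad A_k=\e^2\TV(\phi_0)(1+C_2\e^2)^k\leq C\e^2.
\]
We show by induction that, at time $t_k$ and on $(x_k^-,\infty)$,
\begin{equation}\label{eq:induction}
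	\TV(q_n)\leq A_k,\qquad\TV(\hat q)\leq2C_1\e A_k,\qquad\TV(a-\e w)\leq C_2\e A_k.
\end{equation}
This is clear for $k=0$. If it holds for $k$, then Lemma~\ref{lem:step} applies with the origin at $x_k$ and with $E\leq(1+2C_1)A_k$. Part (a) gives the first inequality for $k+1$. By \eqref{eq:escape} and (c), the variation of $\hat q$ in the new window is at most $C_1\e(1+2C_1\e)A_k$, which gives the second. The third follows from (b), because $a(\cdot,t_k)=\e w$ on $(x_{k+1}^-,\infty)$. This proves \eqref{eq:induction}. Now (a) and (b) give \eqref{eq:TV} at intermediate times, and iterating (a) gives \eqref{eq:supgrowth}.

For \eqref{eq:oleinik}, choose $k$ with $\delta\e^{-2}\leq t-t_k\leq\delta\e^{-2}+h$. For $t'\geq t_k$, let $P(t')=\cO_{t'-t_k}(q_n(t');\tau)$, with the supremum restricted to the staircase region. Then $P(t_k)=0$. During step $l$, only points of $[x_l^-,x_l^+]$ matter, both for $P$ and for the functional of the extended datum. On this interval $|\tau'-(\tau^0)'|\leq C\e^3$ by \eqref{eq:induction}. Hence (d) shows that $P$ increases by at most $C((t-t_k)\e^4+\e^3)$ in each step, and so
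\[
	P(t)\leq C(t-t_k)\big((t-t_k)\e^4+\e^3\big).
\]
Division by $\e^2(t-t_k)$ gives \eqref{eq:oleinik}.
\end{proof}

Since the functions in \eqref{eq:TV} vanish for large $x$, the same bounds hold in the supremum norm.

\subsection{Step (ii): the speed of the front}

The next lemma is used both for the front and for uniqueness.

\begin{lemma}\label{lem:edge}
Let $b\geq0$. Let $U$ and $\tilde U$ be entropy solutions in a region that contains $\{y\geq z_0+b\theta,\ 0\leq\theta\leq\theta_1\}$. Suppose that they agree for large $x$, and at $t=0$ for $y>z_0$. Set
\[
	\zeta(\theta)=\inf\{z\geq z_0:U=\tilde U\text{ for }y>z+b\theta'\text{ at all slow times }\theta'\leq\theta\},
\]
and let $x=\xi(t)$ be the curve $y=\zeta(\theta)+b\theta$. Then $\zeta$ is nondecreasing and Lipschitz and, for almost every $t$ at which $\zeta'>0$,
\[
	\dot\xi\leq\max\{\lambda_n(U(\xi\pm,t)),\lambda_n(\tilde U(\xi\pm,t))\}.
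\]
\end{lemma}

\begin{proof}
The function $\zeta$ is nondecreasing by definition, and it is left continuous because the solutions are continuous in $L^1_{\rm loc}$. At a time $t_0$ they agree on $(\xi(t_0),\infty)$. By (S1) and compactness, they agree for $x>\xi(t_0)+\hat\lambda(t-t_0)$ when $t-t_0$ is small and positive. Hence the upper right derivative of $\zeta$ is bounded, and $\zeta$ is Lipschitz.

Since $\xi$ is strictly increasing, $w$ is continuous at $\xi(t_0)$ for all but countably many $t_0$. Take such a time at which $\zeta'$ exists and is positive. If both solutions are continuous at $\xi(t_0)$, then (S1) allows any $\lambda>\lambda_n(U(\xi(t_0),t_0))$ in place of $\hat\lambda$. This gives $\zeta'\leq(\e^{-2}(\tau'\lambda-1)-b)_+$, and hence $\dot\xi\leq\lambda$. If one of the solutions jumps, the claim follows from (S2).
\end{proof}

We apply the lemma to $U^\e$ and $\bU$ with $b=z_0=0$, so that $\zeta=\gamma^\e$. Consider a generic time. If $U^\e$ is continuous at the front, then $J^\e=0$, and $(\gamma^\e)'=0$ because $\tau'\lambda_n(\bU)=1$. Otherwise the front is a Rankine--Hugoniot jump with speed at least $1/\tau'$. It belongs to the $n$-th family and has size $O(\e^2)$. In both cases (S2), \eqref{eq:speed} and \eqref{eq:TV} give
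\begin{equation}\label{eq:frontspeed}
	0\leq(\gamma^\e)'=\tfrac12J^\e+O(\e)\qquad\text{almost everywhere}.
\end{equation}

\subsection{Step (iii): the identification of the limit}

\begin{lemma}\label{lem:identification}
Let $0\leq\theta_-<\theta_+\leq T$ and $Y\in[-L,-L/2]$. Suppose that, for all small $\e$, the construction reaches $\theta_+$ using only levels $y_k\leq Y$, and that $\gamma^\e(\theta_+)\leq L/2$. Then every sequence $\e\to0$ has a subsequence along which $\phi^\e$ converges in $C([\theta_-,\theta_+];L^1(Y,\infty))$. The limit $\phi^*$ is an entropy solution of the equation in \eqref{eq:limit} on $(Y,\infty)\times(\theta_-,\theta_+)$.
\end{lemma}

\begin{proof}
\emph{Compactness.} Set $\psi_j=\e^{-3}q_j$ and
\[
	d^\e=\frac{G_n(a,q)-G_n(\e w,0)}{\e^2s(\e w)},\qquad f^\e=\frac{\phi^\e-d^\e}{\e^2}.
\]
In the variables \eqref{eq:variables}, the $n$-th equation of \eqref{eq:normal} is
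\begin{equation}\label{eq:conservation}
	\partial_\theta d^\e+\partial_yf^\e=0.
\end{equation}
By \eqref{eq:speed}, \eqref{eq:TV} and $G_a=O(\e)$,
\[
	G_n(a,q)-G_n(\e w,0)=S_{nn}(\e w)q_n+\e w\sum_jb_{nj}q_j-\tfrac12q_n^2+O(\e^5+\e|a-\e w|).
\]
With \eqref{eq:eigenvalue}, this yields
\begin{equation}\label{eq:flux}
	f^\e=\tfrac12(\phi^\e)^2-\sum_j\kappa_jw^2\phi^\e-\sum_jb_{nj}w\psi_j+O(\e+\e^{-3}|a-\e w|).
\end{equation}
In particular $f^\e$ is bounded and $d^\e=\phi^\e+O(\e^2)$. By \eqref{eq:conservation}, the functions $\int_y^\infty d^\e$ are uniformly Lipschitz, so a subsequence of them converges uniformly. Since $\phi^\e(\cdot,\theta)$ is bounded in $BV$, the asserted convergence follows.

The error term in \eqref{eq:flux} tends to zero in $L^1$. Indeed, a point $x$ with $y>Y$ at time $t$ had $a=\e w$ at time $(t-2L)_+$. Since $a_t=-g(q)_x$ and $\TV(g(q))\leq C\e^4$, we have $\|a-\e w\|_{L^1(y>Y)}\leq C\e^4$ at each time.

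\emph{The scattered waves.} By the $j$-th equation of \eqref{eq:normal}, there is a Lipschitz function $Z_j$, vanishing for $y>L/2$, such that
\[
	\partial_tZ_j=\psi_j,\qquad\partial_xZ_j=-\e^{-3}\big(G_j(a,q)-G_j(\e w,0)\big).
\]
Expanding $G_j$ and using \eqref{eq:TV}, we find
\[
	\partial_xZ_j+c_j^{-1}\partial_tZ_j=-b_{jn}w\phi^\e+O(\e).
\]
We integrate this along the line $r\mapsto(x-\nu_jr,\,t-\nu_jr/c_j)$, $0\leq r\leq2L$. In the variables \eqref{eq:variables}, its points are
\[
	y_r=y+r+O(\e),\qquad\theta_r=\theta-\frac{\e^2r}{1-c_j},
\]
so it ends in the region where $Z_j=0$. For $\theta\geq\theta_-+C\e^2$, we obtain almost everywhere
\[
	w(x)Z_j=-\nu_jb_{jn}\int_0^{2L}w(x)w(x-\nu_jr)\,\phi^\e(y_r,\theta_r)\,dr+O(\e).
\]

\emph{Averaging.} Fix $r$. By the $BV$ bound and the convergence of $\phi^\e$, the function $\phi^\e(y_r,\theta_r)$ converges to $\phi^*(y+r,\theta)$ in $L^1_{\rm loc}$. For fixed $y$, we have $d\theta=\e^2\tau'(x)\,dx$ and $\e^2x=\theta+O(\e)$. Assumption~\ref{as:medium} therefore shows that $w(x)w(x-\nu_jr)$, as a function of $(y,\theta)$, converges weakly-$*$ to $R(\nu_jr)$. It follows that
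\[
	\sum_jb_{nj}wZ_j\rightharpoonup-K\star\phi^*
	\qquad\text{and}\qquad
	\sum_j\kappa_jw^2\phi^\e\rightharpoonup K(0)\phi^*.
\]
Since $w$ does not depend on $t$, we have $w\psi_j=\partial_t(wZ_j)=(\e^2\partial_\theta-\partial_y)(wZ_j)$. Hence, in the sense of distributions,
\[
	f^\e\to\tfrac12(\phi^*)^2-K(0)\phi^*-\partial_y(K\star\phi^*)=\tfrac12(\phi^*)^2+K'\star\phi^*.
\]
Thus $\phi^*$ is a $BV$ weak solution of the Burgers equation with the bounded source $\cL\phi^*$. Letting $\e\to0$ in \eqref{eq:oleinik}, where $\delta$ is arbitrarily small, we see that all its jumps are downward. A $BV$ weak solution with this property is an entropy solution.
\end{proof}

\subsection{Step (iv): the proof of Theorem~\ref{thm:shape}}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Choose $\Delta>0$ such that $T/\Delta$ is an integer and $C_3\Delta\leq1/2$. Set $\theta_i=i\Delta$ and $Y_i=-L+\beta\theta_i$. We choose $h\in[h_0,2h_0]$ such that $\Delta/(\e^2h)$ is an integer, and let $y_k=Y_i$ when $\theta_i\leq\e^2t_k<\theta_{i+1}$. The staircase region then contains $\Omega$.

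We show by induction on $i$ that, for small $\e$, the construction reaches $\theta_i$ and
\begin{equation}\label{eq:macro}
	\gamma^\e(\theta_i)\leq\beta\theta_i,\qquad
	\phi^\e(\cdot,\theta_i)\leq\Lambda\ \text{ on }(Y_i,\infty),\qquad
	\phi^\e(\cdot,\theta_i)\to\phi(\cdot,\theta_i)\ \text{ in }L^1(Y_i,\infty).
\end{equation}
For $i=0$ this holds because $\phi^\e(y,0)=\phi_0(\tau^{-1}(y))$. Assume it for $i$. As long as the construction runs in $[\theta_i,\theta_{i+1}]$, \eqref{eq:supgrowth} gives $\phi^\e\leq\Lambda+1$, and then \eqref{eq:frontspeed} gives $\gamma^\e(\theta)\leq\beta\theta\leq L/2$. So \eqref{eq:rest} holds at the end of each step, and the construction reaches $\theta_{i+1}$.

Let $\phi^*$ be a limit given by Lemma~\ref{lem:identification} on $(Y_i,\infty)\times[\theta_i,\theta_{i+1}]$. Both $\phi^*$ and $\phi$ are at most $\Lambda+1$ there, and they agree at $\theta_i$. By Lemma~\ref{lem:local}, they agree for $y>Y_i+(\Lambda+1)(\theta-\theta_i)$. The whole family therefore converges to $\phi$ in this region. In particular, $\phi^\e(\cdot,\theta_{i+1})\to\phi(\cdot,\theta_{i+1})$ in $L^1(Y_{i+1}-2\Delta,\infty)$.

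Now let $y'>Y_{i+1}$, take $\delta$ small, and average \eqref{eq:oleinik} over $y\in(y'-\delta^2,y')$. Uniformly in $y'$,
\begin{equation}\label{eq:average}
	\phi^\e(y',\theta_{i+1})\leq\frac1{\delta^2}\int_{y'-\delta^2}^{y'}\phi(y,\theta_{i+1})\,dy+C\delta+o(1).
\end{equation}
By \eqref{eq:Lambda}, the right side is at most $\Lambda$ if first $\delta$ and then $\e$ are small. This completes the induction.

We have constructed $U^\e$ in $\Omega$ and proved (ii) and (iii). The inequality \eqref{eq:average}, which by (iii) holds at every $\theta>0$, gives the upper bound in (iv). The lower bound follows by averaging over an interval on the right. Condition \eqref{eq:outflow} follows from \eqref{eq:speed}, \eqref{eq:TV} and $\phi^\e\leq\beta-2$.

Finally, let $\tilde U$ be another solution as in (i), and apply Lemma~\ref{lem:edge} with $b=\beta$ and any $z_0>-L$. Where $\zeta'>0$ we have $\tau'\dot\xi>1+\e^2\beta$. By the lemma and \eqref{eq:outflow}, this happens only on a null set. Hence $\zeta\equiv z_0$, and $\tilde U=U^\e$ in $\Omega$.
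\end{proof}

\section{Front asymptotics: position and strength}\label{sec:front}

Convergence in $L^1$ would allow a thin precursor to run ahead of $\gamma$. We exclude this with \eqref{eq:frontspeed} and Theorem~\ref{thm:shape}(iv).

\begin{proof}[Proof of Theorem~\ref{thm:front}]
(i) By \eqref{eq:frontspeed}, the functions $\gamma^\e$ are uniformly Lipschitz. Let $\gamma^*$ be a uniform limit along a subsequence. It is nondecreasing, $\gamma^*(0)=0$, and $\gamma\leq\gamma^*$ by Theorem~\ref{thm:shape}(iii). By Theorem~\ref{thm:shape}(iv), for $\theta>0$,
\begin{equation}\label{eq:limsupJ}
	\limsup J^\e(\theta)\leq\phi(\gamma^*(\theta)-,\theta).
\end{equation}
Fatou's lemma and \eqref{eq:frontspeed} then give
\begin{equation}\label{eq:gammastar}
	0\leq(\gamma^*)'(\theta)\leq\tfrac12\phi(\gamma^*(\theta)-,\theta)\qquad\text{almost everywhere}.
\end{equation}
Suppose that $\gamma^*(\theta_1)>\gamma(\theta_1)$, and let $\theta_0<\theta_1$ be the last time at which $\gamma^*$ equals $\gamma(\theta_1)$. On $(\theta_0,\theta_1)$ we have $\gamma^*>\gamma$, so $(\gamma^*)'=0$ by \eqref{eq:gammastar}. This is a contradiction. Hence $\gamma^*=\gamma$ and $\gamma^\e\to\gamma$ uniformly.

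The Rankine--Hugoniot relation for $\phi$ along $\gamma$ reads $\gamma'J=J^2/2$. Together with \eqref{eq:gammastar}, it gives $\gamma'=J/2$. Consequently,
\[
	\int_0^TJ^\e=2\gamma^\e(T)+O(\e)\to\int_0^TJ.
\]
By \eqref{eq:limsupJ}, $(J^\e-J)_+\to0$ pointwise and boundedly. It follows that $J^\e\to J$ in $L^1(0,T)$.

(ii) Almost surely, Assumption~\ref{as:medium} holds with a deterministic $R$, so (i) holds with a deterministic $\gamma$. Write $\Gamma=\Gamma^\e(\e^{-2}\theta)$. Then $\e^2\Gamma=\theta+O(\e)$, and the expansion of $s$ gives
\[
	\Gamma-\e^{-2}\theta=\gamma^\e(\theta)-(\tau(\Gamma)-\Gamma)
	=\gamma^\e(\theta)-\alpha_1W^\e(\e^2\Gamma)-\alpha_2\e^2\int_0^\Gamma w^2+O(\e).
\]
The quantity $\e^2\int_0^\Gamma w^2$ converges to $R(0)\theta$, uniformly and almost surely. By tightness, $W^\e(\e^2\Gamma)-W^\e(\theta)\to0$ uniformly, in probability. The claim follows.
\end{proof}

\section{Front asymptotics: persistence of the shock}\label{sec:persistence}

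Since $\int_0^\theta J=2\gamma(\theta)$, it suffices to estimate $\gamma$. We set $c_*=A/2-K(0)$. The lower bound uses only the convexity of the flux, and the upper bound uses traveling waves.

\begin{proof}[Proof of Theorem~\ref{thm:persistence}]
(i) Suppose, for a contradiction, that $0\leq c<c_*$ and $\gamma(\lambda)\leq c\lambda$ along a sequence $\lambda\to\infty$. The function $\phi_\lambda(y,\theta)=\phi(\lambda y,\lambda\theta)$ solves \eqref{eq:limit} with the same datum and with $K_\lambda=K(\lambda\,\cdot)$ in place of $K$. It vanishes for $y>c$ and $\theta\leq1$.

We first bound $\phi_\lambda$ in $L^2_{\rm loc}$. By the growth bound in Proposition~\ref{prop:limit}, we may test the equation with $e^y$. Set
\[
	k_\lambda=-\int_0^\infty e^{-r}K_\lambda'(r)\,dr=K(0)-\int_0^\infty e^{-r}K_\lambda(r)\,dr\in[0,2K(0)]
\]
and $N(\theta)=e^{k_\lambda\theta}\int e^y\phi_\lambda\,dy$. Then $N(0)=A$ and, by the Cauchy--Schwarz inequality,
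\[
	N'=\tfrac12e^{k_\lambda\theta}\int e^y\phi_\lambda^2\,dy\geq\tfrac12e^{-c-2K(0)}N^2\qquad\text{on }[0,1].
\]
Since $N$ is finite on $[0,1]$, it follows that $N(\theta)\leq C/(1-\theta)$. Therefore, uniformly in $\lambda$,
\begin{equation}\label{eq:L2}
	\int_0^\theta\!\!\int e^y\phi_\lambda^2\,dy\,d\theta'\leq\frac C{1-\theta}.
\end{equation}

Choose $\theta_1<1$ with $c<c_*\theta_1$, and let $b=A-K(0)$. Let $\chi\geq0$ be a smooth function with integral $1$, supported in the nonempty interval $(c-b\theta_1,-A\theta_1/2)$. The primitive $\Phi=\int_y^\infty\phi_\lambda$ satisfies
\[
	\Phi_\theta=\tfrac12\phi_\lambda^2-K(0)\phi_\lambda-\partial_y(K_\lambda\star\phi_\lambda).
\]
Set $H(\theta)=\int\chi(y-b\theta)\Phi(y,\theta)\,dy$. By the choice of the support, $H(\theta_1)=0$, while $H(0)=-A\int y\chi(y)\,dy$ is a fixed number larger than $A^2\theta_1/2$. On the other hand,
\[
	H'(\theta)=\int\chi(y-b\theta)\big(\tfrac12\phi_\lambda^2-A\phi_\lambda\big)\,dy+\int\omega_\lambda(y-b\theta)\phi_\lambda\,dy,
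\]
where $\omega_\lambda(y)=\int_0^\infty K_\lambda(r)\chi'(y-r)\,dr$. The first integral is at least $-A^2/2$. The functions $\omega_\lambda$ are uniformly bounded and vanish to the left of the support of $\chi$. They tend to zero pointwise, because $K_\lambda\rightharpoonup0$ by the hypothesis on $R$. By \eqref{eq:L2}, the second integral tends to zero in $L^1(0,\theta_1)$. Hence $H(\theta_1)>0$ for large $\lambda$, which is a contradiction.

(ii) A bounded convex function on $(0,\infty)$ with mean zero decreases to zero. Thus $k=-K'$ is nonnegative and nonincreasing, $\int_0^\infty k=K(0)$, and $m\geq0$ on $(0,\infty)$.

For $c>0$, we iterate the order preserving map
\[
	u\mapsto\mathbf 1_{y<0}\Big(c+\sqrt{c^2+2k\star u}\Big),
\]
starting from $u=0$. The iterates increase, each is nonincreasing in $y$, and all are bounded by $2(c+K(0))$. Their limit $u_c$ vanishes for $y>0$, is at least $2c$ for $y<0$, and solves
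\begin{equation}\label{eq:wave}
	\tfrac12u_c^2-cu_c=k\star u_c.
\end{equation}
Letting $y\to-\infty$, we find $u_c(-\infty)=2(c+K(0))$. Since $u_c$ is nonincreasing, \eqref{eq:wave} shows that $u_c(y-c\theta)$ is an entropy solution.

If $c>(c_*)_+$, then $u_c(-\infty)>A$, so $\phi_0\leq u_c(\cdot-y_0)$ for some $y_0\geq0$. The comparison principle of Lemma~\ref{lem:local} gives $0\leq\phi\leq u_c(y-y_0-c\theta)$, and hence $\gamma(\theta)\leq y_0+c\theta$. With (i), this proves that $\gamma(\theta)/\theta\to(c_*)_+$.

Finally, let $A<2K(0)$. As $c\downarrow0$, the functions $u_c$ decrease to a solution $u_0$ of \eqref{eq:wave} with $c=0$. To see that $u_0\not\equiv0$, choose $r_0>0$ with $k_0=k(r_0)>0$. For $-r_0<y<0$, \eqref{eq:wave} gives $u_c(y)^2\geq2k_0\int_y^0u_c>0$. Integrating this differential inequality, we get $u_c(y)\geq k_0|y|$ there. Thus $u_0(-\infty)=2K(0)>A$. The comparison above now applies with $c=0$, and $\gamma$ is bounded.
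\end{proof}

\section{Well-posedness and a priori bounds}\label{sec:bounds}

It remains to prove Proposition~\ref{prop:limit}, with the two lemmas on \eqref{eq:limit} used above, and Lemma~\ref{lem:step}.

\subsection{The limit equation}

\begin{lemma}\label{lem:kernel}
The function $K$ is even, Lipschitz and positive definite, and there is $C_0>0$ such that $|m|([0,\ell])\leq C_0\ell$ for $\ell\geq1$. Moreover, $\int f\cL f\leq0$ for every compactly supported $f\in L^2(\R)$.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the mean in Assumption~\ref{as:medium}. It is translation invariant, so $R$ is even and
\[
	\sum_{i,l}z_iz_lR(r_i-r_l)=\Big\langle\Big(\sum_iz_iw(\cdot+r_i)\Big)^2\Big\rangle\geq0.
\]
For $0<\delta\leq1$, the function $w_\delta=w(\cdot+\delta)-w$ has $L^1$ norm at most $2M\delta$ on every unit interval. Hence $R$ is Lipschitz. Also,
\[
	2R(r)-R(r+\delta)-R(r-\delta)=\langle w_\delta\,w_\delta(\cdot+r)\rangle.
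\]
By Fatou's lemma, the right side has $L^1$ norm at most $4M^2\delta^2$ on every unit interval in $r$. So $R''$ is a measure of uniformly bounded mass on unit intervals. With Assumption~\ref{as:sign}, this gives the claims on $K$ and $m$.

For $f\in C_c^\infty(\R)$ we have $\cL f=K(0)f'+(K\star f)''$, and therefore
\[
	\int f\cL f=-\frac12\iint K(y-y')f'(y)f'(y')\,dy\,dy'\leq0.
\]
The general case follows by density.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi$ and $\tilde\phi$ be bounded entropy solutions on $(Y,\infty)\times[\theta_-,\theta_+]$, with $\phi,\tilde\phi\leq b$ for some $b\geq0$. If $\phi=\tilde\phi$ at $\theta_-$, then $\phi=\tilde\phi$ for $y>Y+b(\theta-\theta_-)$. If $m\geq0$ on $(0,\infty)$, the same holds with $\leq$ in place of equality. For solutions on $\R$ that are $o(|y|)$ as $y\to-\infty$, the conclusions hold everywhere.
\end{lemma}

\begin{proof}
Let $d(\theta)$ be the integral of $|\phi-\tilde\phi|$ over $y>Y+b(\theta-\theta_-)$. In Kruzhkov's inequality the flux is $\frac12(\phi+\tilde\phi)|\phi-\tilde\phi|\leq b|\phi-\tilde\phi|$, so the boundary term has a favorable sign. The source at $y$ involves only values in $[y,\infty)$, and both solutions vanish for large $y$. Hence $d(\theta)\leq C\int_{\theta_-}^\theta d$, and $d=0$.

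If $m\geq0$ on $(0,\infty)$, the same argument applies to $(\phi-\tilde\phi)_+$, because
\[
	\mathbf 1_{\phi>\tilde\phi}\,\cL(\phi-\tilde\phi)\leq\int(\phi-\tilde\phi)_+(\cdot+r)\,|m|(dr).
\]
For the last claim, let $Y\to-\infty$ with $b=o(|Y|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Uniqueness is contained in Lemma~\ref{lem:local}. For existence we truncate the source, bound the solution, and remove the truncation.

\emph{Step 1.} Let $L\geq1$, let $\chi_L$ be the indicator function of $(-L,L)$, and consider
\begin{equation}\label{eq:truncated}
	\phi^L_\theta+\partial_y\big(\tfrac12(\phi^L)^2\big)=\chi_L\cL(\chi_L\phi^L),\qquad\phi^L(\cdot,0)=\chi_L\phi_0.
\end{equation}
On $L^1\cap BV$, the operator on the right multiplies the $L^1$ norm, the $L^\infty$ norm and the total variation by at most $N=2C_0L$. By Kruzhkov's estimates, the map that sends a function to the solution with the corresponding source is a contraction in $L^1$ on time intervals of length $1/(2N)$. It preserves the set where the $L^\infty$ norm and the variation are at most twice those of the datum. So \eqref{eq:truncated} has a global $BV$ entropy solution. The entropy inequality and Lemma~\ref{lem:kernel} give
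\begin{equation}\label{eq:energy}
	\|\phi^L(\cdot,\theta)\|_{L^2}^2\leq L\|\phi_0\|_\infty^2.
\end{equation}

\emph{Step 2.} Let $H$ be the supremum of $|\phi^L|$ for $\theta\leq T$. The source is bounded by $NH$. Therefore, for $0<\delta\leq\theta$ and $y\leq y'$,
\begin{equation}\label{eq:scalaroleinik}
	\phi^L(y',\theta)-\phi^L(y,\theta)\leq\frac{y'-y}\delta+NH\delta.
\end{equation}
For a smooth source this holds because extremal backward characteristics do not cross, and their acceleration equals the source~\cite{Dafermos}. The general case follows by approximating the source in $L^1$.

Take $\delta=1/(4N)$, and suppose that $H>2\|\phi_0\|_\infty$. For $\theta\leq\delta$ we have $|\phi^L|\leq\|\phi_0\|_\infty+H/4<3H/4$. So $|\phi^L|>3H/4$ at some point with $\theta>\delta$. By \eqref{eq:scalaroleinik}, $|\phi^L|\geq H/4$ on an interval of length $H/(16N)$ on one side of this point. Then \eqref{eq:energy} gives $H^3\leq256NL\|\phi_0\|_\infty^2$. In all cases,
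\[
	H\leq CL^{2/3}.
\]

\emph{Step 3.} The proof of Lemma~\ref{lem:local} applies to \eqref{eq:truncated}. Comparison with the zero solution shows that $\phi^L=0$ for $y>H\theta$. For large $L$ we have $HT<L$, so $\phi^L$ solves the untruncated equation for $y>-L$. By Lemma~\ref{lem:local}, $\phi^L=\phi^{2L}$ for $y>-L+C(2L)^{2/3}T$, and hence for $y>-L/2$ when $L$ is large. The functions $\phi^{2^i}$ therefore stabilize on every set $\{y>Y,\ \theta\leq T\}$, and their limit has the stated properties.
\end{proof}

\subsection{The estimate for one time step}\label{sec:step}

We recall the properties of front tracking that we use; see~\cite[Chapter 7]{Bressan}. For each $\eta>0$, the algorithm produces a piecewise constant function with finitely many straight fronts, whose total variation is at most a constant times that of the datum. As $\eta\to0$, these functions converge in $L^1_{\rm loc}$, at each time, to the semigroup trajectory.
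\begin{enumerate}
\item[(F1)] A physical front of family $i$ and size $\sigma$ joins $U^-$ to the point with parameter $\sigma$ on the $C^2$ wave curve of that family through $U^-$. Its speed is within $\eta$ of the Rankine--Hugoniot speed or, for a rarefaction front, of $\lambda_i(U^+)$. Rarefaction fronts have size at most $\eta$.
\item[(F2)] Nonphysical fronts have a common speed, larger than all other speeds. We regard them as one more family, with size $|U^+-U^-|$. There are none initially, and their total size is always at most $\eta$.
\item[(F3)] Two fronts are approaching if the left one belongs to a faster family, or if they belong to the same genuinely nonlinear family and one is a shock. Each interaction involves exactly two fronts, which are approaching. If their sizes are $\sigma$ and $\sigma'$, we call $\iota=|\sigma\sigma'|$ the amount of the interaction. In each family, the outgoing sizes have one sign, and their sum differs from the sum of the incoming sizes by $O(\iota)$.
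\end{enumerate}
Speeds are perturbed only to avoid multiple collisions. Any three colliding fronts include a moving physical one, so we may keep all $0$-fronts exactly stationary. We call the fronts of the families $1,\dots,n-1$ \emph{scattered}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Here constants depend only on $F$, $h$ and $M_1$. We approximate the datum, uniformly within $\eta$, by sampling it at finitely many points that include $0$. This does not increase the variation or the supremum of any component. We prove the estimates for the front tracking approximation, still denoted by $(a,q)$, up to errors that vanish with $\eta$. The left sides of (a)--(d) are lower semicontinuous under almost everywhere convergence, so this suffices.

All states and sizes are $O(\e)$, and $DF(0)$ is diagonal. Hence the jumps across a physical front of family $i\geq1$ and size $\sigma$ satisfy
\begin{equation}\label{eq:jumps}
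	C^{-1}|\sigma|\leq|[q_i]|\leq C|\sigma|,\qquad |[a]|+\sum_{l\neq i}|[q_l]|\leq C\e|\sigma|.
\end{equation}
By \eqref{eq:speed}, $[q_n]$ is positive across $n$-rarefactions and negative across $n$-shocks. The flux is constant along $0$-wave curves, so
\begin{equation}\label{eq:contact}
	[q]=0\qquad\text{across $0$-fronts}.
\end{equation}
Finally, the jump of a coordinate across a physical front is $\sigma$ times a Lipschitz function of $(\sigma,U^-)$. So (F3) implies that, at an interaction, the sum of these jumps over the fronts of any one physical family changes by $O(\iota)$.

\emph{Step 1: the amounts of interaction.} Let $V$, $V_n$ and $V_s$ be the sums of $|\sigma|$ over all fronts, the $n$-fronts and the scattered fronts. We have $V\leq C\e$ at all times. Applying \eqref{eq:jumps} and \eqref{eq:contact} to each initial Riemann problem, we find
\[
	V_n(0+)+V_s(0+)\leq C\TV(q^0),\qquad V_s(0+)\leq C\big(\TV(\hat q^0)+\e\TV(q_n^0)\big)=C\e E.
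\]
Let $I$ be the sum of the amounts of all interactions up to time $h$. Let $I_s$ and $I_*$ be the sums over those that involve a scattered front and a nonphysical front, respectively. Let $Q$, $Q_s$ and $Q_*$ be the corresponding sums of $|\sigma\sigma'|$ over approaching pairs.

At an interaction, Glimm's argument and (F3) give $\Delta Q\leq-\iota+CV\iota\leq-\iota/2$. Two $0$-fronts never approach each other, so $Q(0+)\leq V(V_n+V_s)(0+)$. Therefore
\begin{equation}\label{eq:I}
	I\leq C\e\TV(q^0)\leq C\e E,\qquad V_n(t)\leq C\TV(q^0),\qquad V_s(t)\leq C\e E.
\end{equation}
In the same way $\Delta Q_s\leq CV\iota$ at every interaction, and $\Delta Q_s\leq-\iota+CV\iota$ if a scattered front is involved. Since $Q_s\leq VV_s$,
\begin{equation}\label{eq:Is}
	I_s\leq Q_s(0+)+C\e I\leq C\e^2E.
\end{equation}
Let $B$ be the sum of the sizes of the nonphysical fronts at the moments of their creation. By (F2) and (F3), $B\leq\eta+CI_*$. An interaction that involves a nonphysical front decreases $Q_*$ by at least $\iota/2$. Any other interaction increases it by at most $C\eta\iota$, plus $V$ times the size of the nonphysical front that it creates. Thus $I_*\leq C\e B+C\eta$, and so
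\begin{equation}\label{eq:nonphysical}
	B+I_*\leq C\eta.
\end{equation}

\emph{Step 2: the proof of (b) and (c).} By \eqref{eq:jumps}, \eqref{eq:contact} and \eqref{eq:I},
\[
	\TV(\hat q(t))\leq C(V_s+\e V_n+\eta)\leq C(\e E+\eta).
\]
Scattered fronts are slower than $\mu$, and none starts in $x>0$. Their total size in $\{x>\mu t\}$ is therefore at most $CI$. With the first two bounds of \eqref{eq:I}, this gives (c).

The moving fronts contribute at most $C(\e E+\eta)$ to the mass of the measure $\partial_xa(t)$. The part of this measure carried by the $0$-fronts differs from the derivative of the sampled datum by at most $C\e E$ at $t=0+$. Since these fronts do not move, this part changes only at interactions, by a point mass of size $O(\iota)$. By \eqref{eq:I}, this completes the proof of (b). It also shows that
\begin{equation}\label{eq:sup}
	\|\hat q(t)\|_\infty+\e\|q_n(t)\|_\infty+\|a(t)-a^0\|_\infty\leq C(\e E+\eta).
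\end{equation}

\emph{Step 3: the proof of (a).} Let $p(\cdot,t)$ be the step function that vanishes for large $x$, jumps only at the $n$-fronts, and has the same jumps there as $q_n$. By \eqref{eq:jumps} and \eqref{eq:contact},
\begin{equation}\label{eq:p}
	\TV(q_n-p)\leq C(\e V_s+\eta)\leq C(\e^2E+\eta).
\end{equation}
At an interaction, let $D$ be the absolute value of the change in the total jump of $p$. We always have $D\leq C\iota$.

Suppose now that both incoming fronts belong to the families $0$ and $n$. The total jump of $q_n$ is the same before and after the interaction. By \eqref{eq:contact}, before the interaction it is carried entirely by $n$-fronts. The outgoing scattered fronts have total size $O(\iota)$, so by \eqref{eq:jumps} they carry a jump of $q_n$ of size $O(\e\iota)$. In this case, therefore,
\[
	D\leq C\e\iota+C\cdot(\text{size of the nonphysical front created}).
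\]
We also regard each initial Riemann problem as an event, before which $p$ is the sampled $q_n^0$. For the same reason, these events contribute at most $C\e V_s(0+)$ to the sum of the quantities $D$. By \eqref{eq:I}--\eqref{eq:nonphysical},
\begin{equation}\label{eq:D}
	\sum D\leq C\big(\e V_s(0+)+\e I+I_s+I_*+B\big)\leq C(\e^2E+\eta).
\end{equation}

At an event, the values of $p$ on the right do not change, and those on the left are shifted by $\pm D$. Across the outgoing fronts $p$ is monotone. Hence $\TV(p)$ and $\sup p$ increase by at most $D$, and $\cO_{\rho+t}(p;\tau^0)$ increases by at most $(\rho+h)D$. Between events, $\TV(p)$ and $\sup p$ are constant. So (a) follows from \eqref{eq:p} and \eqref{eq:D}.

\emph{Step 4: the proof of (d).} Between events, $\cO_{\rho+t}(p(t);\tau^0)$ is the maximum of $0$ and the finitely many functions
\[
	f(t)=(\rho+t)\big(p(\xi_2+)-p(\xi_1-)\big)-\big(\tau^0(\xi_2(t))-\tau^0(\xi_1(t))\big),
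\]
where $\xi_1\leq\xi_2$ are $n$-rarefaction fronts. Along such a front $\xi$, (F1), \eqref{eq:speed}, \eqref{eq:sup} and \eqref{eq:p} give, for almost every $t$,
\[
	\frac d{dt}\tau^0(\xi)=s(a^0(\xi))\,\dot\xi=1+p(\xi\pm)+O(\e E+\eta).
\]
The values of $p$ therefore cancel in $f'$, and $|f'|\leq C(\e E+\eta)$. Adding the increments at the events and using \eqref{eq:p} and \eqref{eq:D}, we obtain
\[
	\cO_{\rho+t}(q_n(t);\tau^0)\leq\cO_\rho(q_n^0;\tau^0)+C(\rho+1)(\e^2E+\eta)+C\e E.
\]
Letting $\eta\to0$ gives (d).
\end{proof}

\end{document}
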